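\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \C {\mathbb{C}}
\def \Z {\mathbb{Z}}
\def \F {\mathbb{F}}
\def \CA {\mathcal A}
\def \CB {\mathcal B}
\def \CC {\mathcal C}
\def \CK {\mathcal K}
\def \CM {\mathcal M}
\def \CN {\mathcal N}
\def \CY {\mathcal Y}
\def \o {\omega}
\def \s {\sigma}
\def \Si {\Sigma}
\def \th {\theta}
\def \ti {\widetilde}
\def \bd {\partial}
\def \ox {\otimes}
\def \op {\oplus}
\def \x {\times}
\def \ve {\varepsilon}
\def \HF {HF^{\mathrm{sym}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}

\begin{document}

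\title[Floer Homology, Connected Sums]
{A connected sum formula for the symplectic Floer homology of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the symplectic Floer homology of a knot, with integer coefficients, in the singular variety of trace-zero representations of a bridge sphere. Together with the maps to and from the reducible representation and a holonomy map of degree $-2$, the Floer boundary map defines a larger complex. We prove that this complex takes connected sums to tensor products. This identifies the second differential, left open by W.~Li, in the spectral sequence of a composite knot, and it solves the extension problem. It also shows that the $\Z$-graded symplectic Floer homology is a knot invariant.
\end{abstract}
\maketitle

\section{Introduction}

Casson's invariant of a homology sphere is an intersection number of two Lagrangians in the $SU(2)$ character variety of a Heegaard surface. Atiyah conjectured that the instanton Floer homology is the Lagrangian Floer homology of this pair. Lin \cite{lin} made the analogous count for a knot $K\subset S^3$, using representations which send meridians to matrices of trace zero, and obtained half of the signature. Li \cite{l1} proposed a symplectic Floer homology $\HF_*(K)$ whose Euler characteristic is Lin's invariant, up to sign. In \cite{l2} he approached composite knots through two spectral sequences. The first runs from a $\Z$-graded homology $I^{(r)}_*$ of a braid to $\HF_*$, and its invariance is obtained only under conjugation of the braid. The second computes the $\Z$-graded homology of a composite braid and has two differentials. A formula for $d_1$ is given there, and $d_2$ is left open.

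In this paper we determine the whole chain complex of a composite knot. The definition needs attention first. The generators in \cite{l1} are the intersection points of two Lagrangians in the manifold $X^*$ of irreducible trace-zero representations of a punctured sphere, and one Lagrangian is treated as the graph of a symplectomorphism of $X^*$. However, it has only half the dimension of such a graph. Moreover $X^*$ is not compact, and both Lagrangians run into its singular points. We therefore take $\HF_*$ to mean the Lagrangian intersection Floer homology of this pair in the singular variety, and we construct it. No result of \cite{l1, l2} is used.

Let $C$ be the free abelian group on the irreducible intersection points, and let $\th$ be the reducible one (written $s_K$ in \cite{l2}). The group $C$ is $\Z_4$-graded. Holomorphic strips define the boundary map $\bd$, a special boundary map $d_K:C_1\to\Z$, a special element $\delta_K\in C_{-2}$, and a holonomy map $v:C_*\to C_{*-2}$. Let $\Lambda=\Z[\chi]/(\chi^2)$ with $\deg\chi=1$. We form the $\Lambda$-module $\ti C=C\op\chi C\op\Z\th$, with $\chi\th=0$, and put
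\begin{equation}\label{scx}
Dx=\bd x+\chi vx+d_K(x)\th,\qquad D\chi x=-\chi\bd x,\qquad D\th=\chi\delta_K .
\end{equation}

\medskip
\noindent{\bf Theorem A:}
{\em
\begin{enumerate}
\item For every bridge presentation of an oriented knot $K$, in particular for every closed braid, $(\ti C,D)$ is a chain complex. Its homotopy type over $\Lambda$ is an invariant $\ti C(K)$ of the knot. Hence so is $\HF_*(K)=H_*(C,\bd)$.
\item For every regular value $r$ of the symplectic action, the $\Z$-graded homology $I^{(r)}_*$ is a knot invariant, and so is every page of the spectral sequence from $I^{(r)}_*$ to $\HF_*(K)$.
\end{enumerate}}

The invariance under stabilization, which for braids is the Markov move of type II, is a special case of our main result.

\medskip
\noindent{\bf Theorem B:}
{\em For all knots $K_1$ and $K_2$ there is a homotopy equivalence of $\Z_4$-graded complexes over $\Lambda$,
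\[\ti C(K_1\#K_2)\simeq\ti C(K_1)\ox_{\Z}\ti C(K_2),\]
where $\chi$ acts on the right by $\chi\ox1+1\ox\chi$. For suitable auxiliary data the two complexes are isomorphic.}

\medskip
Irreducible points $x$ of $K_1$ and $y$ of $K_2$ give points $x\star\th$ and $\th\star y$ for the composite knot. They also give a circle $x\star y$, which contributes two generators $(x\star y)_0$ and $(x\star y)_1$. As in \cite{l2}, we filter by the Maslov index of these critical manifolds.

\medskip
\noindent{\bf Theorem C:}
{\em The spectral sequence of this filtration converges to $\HF_*(K_1\#K_2)$ and collapses at the third term. Its differential $d_2$ is induced by
\[(x\star y)_0\mapsto(vx\star y-x\star vy)_1,\qquad
x\star\th\mapsto-(x\star\delta_{K_2})_1,\qquad
\th\star y\mapsto(\delta_{K_1}\star y)_1 .\]
The Floer complex of $K_1\#K_2$ is the mapping cone of this map.}

\medskip
The formula for $d_1$ is in Theorem~\ref{diff}. Since we obtain the complex itself, neither an extension problem nor a further spectral sequence remains. As an application, $\HF_*(K;\F_2)$ has dimension $(\det K-1)/2$ for every connected sum of two-bridge knots.

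The closest earlier result is in gauge theory. Daemi and Scaduto \cite{ds} introduced complexes of the form (\ref{scx}), which they call $\mathcal S$-complexes, and proved the analogue of Theorem B for singular instantons, following Fukaya \cite{fu}. The algebraic form of Theorems B and C is theirs. Their theorem does not imply ours, since an Atiyah--Floer isomorphism for singular instantons is still conjectural even without reducibles (see \cite{ds2}). On the symplectic side, the invariants of \cite{maw, ww, ho, wh} are defined in smooth moduli spaces which replace the singular one, and K\"unneth formulas for 3-manifold invariants of this kind are proved in \cite{ca1, ho}. Equivariant Lagrangian Floer homology is constructed in \cite{ca2}, and it is compared in \cite{sa} with the Floer homology of the quotient when the action on the zero level is free. Here the action has fixed points, and they produce the terms $d_K$ and $\delta_K$.

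Our method is to lift strips from the singular variety to a smooth manifold with a $\C^*$-action. This idea comes from quasimap Floer theory \cite{fr, wo} and from the work of Biran and Khanevsky \cite{bk}, who also combine it with neck stretching. The main point is that any degeneration loses area, and that a loss of area lowers the index of the lift by at least four. So strips of index at most three do not degenerate, and the bubbles never have to be analyzed.

In \S 2 we construct the complex of a bridge presentation. In \S 3.1 we identify the strips of low index for a composite knot. Theorem B is proved in \S 3.2 as Theorem~\ref{tensor}, and Theorem A is completed in \S 3.3. Theorem C and the application are proved in \S 4.

\section{The symplectic Floer complex of a bridge presentation}

\subsection{The representation spaces}

A {\em bridge presentation} of an oriented knot $K$ is an oriented sphere $\Si$ which cuts $(S^3,K)$ into a lower and an upper trivial tangle of $n$ arcs. A closed braid on $n$ strands gives one. Put $k=n-1$. If $k=0$ we set $\ti C=\Z\th$, so assume $k\ge1$. We identify $SU(2)$ with the unit quaternions.

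Let $X$ be the space of conjugacy classes of representations $\pi_1(\Si\setminus K)\to SU(2)$ with all meridians of trace zero, and let $X^*$ be its irreducible part. Let $L_0,L_1\subset X$ consist of the classes which extend over the lower and the upper tangle complement.

Choose a puncture $p$ and orient its meridian by $K$. The {\em framed space} $W$ consists of the representations which send this meridian to $e^{i\alpha}$, for some $0<\alpha<\pi$, and the other meridians to elements of trace zero. The circle $S^1=U(1)/\pm1$ acts on $W$ by conjugation. We use the following facts; see \cite{je, mw1, amm} for the first two and \cite{mw2, ww} for the third.

\begin{enumerate}
\item[(F1)] $W$ is a symplectic manifold of dimension $4k$. The moment map $\mu$ is a universal multiple of $\pm(\alpha-\pi/2)$, where the sign is that of the intersection of $K$ and $\Si$ at $p$. For $P=\mu^{-1}(0)$ we have $X=P/S^1$. The preimage $\ti L_j$ of $L_j$ is a Lagrangian $(S^2)^k$ with the diagonal rotation action. Framing two punctures, and recording the parallel transport between them in $SO(3)$, gives a Hamiltonian $T^2$-manifold. Reduction by either circle forgets the corresponding framing.
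\item[(F2)] If two punctured spheres are joined at framed punctures, the part of the moduli space with noncentral holonomy around the neck is the symplectic quotient of the product by the diagonal circle.
\item[(F3)] For an odd number of punctures, the trace-zero moduli space is a symplectic manifold with $[\o]=2\kappa c_1$. The constant $\kappa>0$ does not depend on the number of punctures.
\end{enumerate}

\begin{lm}\label{top}
$W$ is simply connected, $c_1(W)$ is even, and $[\o]=2\kappa c_1(W)$. The action is free outside finitely many fixed points, all in $P$. Exactly one fixed point $\th$ lies in $\ti L_0\cap\ti L_1$, and the intersection is transverse there.
\end{lm}
Proof: Let $m:(S^2)^{2n-1}\to SU(2)$ be the product map. Then $W$ is the preimage of an arc transverse to the conjugacy classes. So $TW$ is stably trivial and $c_1\equiv w_2=0\pmod 2$. A tuple has trivial stabilizer unless all its entries are $\pm i$.

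An odd number of commuting trace-zero elements has a product of trace zero. Hence the fixed points lie in $P$, and $\pm1$ are regular values of $m$. Thus $m^{-1}(\pm1)$ has codimension three, and its complement $SO(3)\x_{S^1}W$ is simply connected. It follows that $W$ is connected and that $\pi_1(W)$ is generated by an orbit, which contracts to a fixed point.

The framed space of a sphere with three punctures is a cylinder with a free action. Joining this sphere at $p$ and using (F2), we embed $W$ as an open subset of the manifold in (F3). This gives the monotonicity.

All meridians of $K$ are conjugate, so there is only one common fixed point. The intersection of the two tangent spaces there is $H^1(S^3\setminus K;\C_{-1})$, which vanishes because $\Delta_K(-1)\ne0$. \qed

\medskip
A {\em standard chart} at a fixed point is a Darboux chart $(z,w)\in\C^k\x\C^k$ in which the action is $(gz,g^{-1}w)$, and in which $\ti L_j=\{w=(-1)^j\bar z\}$ whenever $\ti L_j$ contains the point.

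\begin{lm}\label{chart}
Standard charts exist. Their germs are unique up to an equivariant Hamiltonian isotopy of $W$ preserving $\ti L_0$ and $\ti L_1$.
\end{lm}
Proof: At a point of a Lagrangian use the equivariant Weinstein theorem, and at $\th$ take $\ti L_1$ to be a cotangent fibre. Any other fixed point is carried to $\th$ by changing the signs of an even number of meridians, which is an equivariant symplectomorphism.

Two standard charts differ by a germ which is joined to its derivative by rescaling. The derivative lies in $U(k,k)$, $GL_k(\C)\ltimes\mathfrak u(k)$ or $GL_k(\C)$, according as the point lies on none, one or both of the Lagrangians. These groups are connected. The resulting path of germs is generated by invariant Hamiltonians vanishing on the Lagrangians, and we cut these off. \qed

\medskip
The matrix $M=zw^T$ identifies a neighborhood of a reducible point of $X$ with a neighborhood of $0$ in the cone of $k\x k$ matrices of rank at most one. Put $\rho=|M|=|z||w|$. We call these points {\em cone points}, and the sets $\{\rho<\rho_0\}$ {\em cone neighborhoods}; they are shrunk whenever necessary. In a cone neighborhood, $L_0$ and $L_1$ (if present) consist of the positive and the negative semidefinite Hermitian matrices of rank at most one. The reduced form has the primitive $\frac12d^c\rho$, which is bounded in the flat metric and vanishes on the $L_j$. Subtracting from $\o$ the differentials of cutoffs of these primitives defines a class $[\o]\in H^2(X,L_0\cup L_1;\R)$.

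We allow $L_1$ to be moved by a Hamiltonian with compact support in $X^*$. We assume that $L_0\cap L_1\setminus\th$ is a clean intersection consisting of points and circles. Circles will occur only in \S 3. A family $J=(J_t)_{0\le t\le1}$ of almost complex structures on $X^*$ is {\em admissible} if it is tame, standard in the cone neighborhoods, and compatible near $L_0\cap L_1$.

Let $\xi$ generate the action, with $d\mu=\o(\cdot,\xi)$. Choose an invariant vector field $Z$ on $W$ which equals $(z,-w)$ in the standard charts and has $d\mu(Z)>0$ off the fixed points. Near $\ti L_0\cap\ti L_1\setminus\th$ we write $W$ as the product of an open set of $X^*$ with a cylinder, and take $Z=\bd/\bd\mu$. The kernel of $\o(Z,\cdot)$ is a connection $A$ on the circle bundle $P^*\to X^*$. Define
\[\CN=(P^*\x\R)\cup\bigsqcup\{(z,w)\in\C^{2k}:|z||w|<\rho_0\},\]
with one piece for each fixed point, where $((z,w),r)$ is identified with $(e^rz,e^{-r}w)$. This is a smooth manifold with a $\C^*$-action and a projection $\pi:\CN\to X$. We write $Z$ for the generator $\bd/\bd r$. An admissible $J$ lifts to $\CN$: lift it horizontally with $A$ and put $JZ=\xi$. In the charts $r=\frac12\log(|z|/|w|)$ and $A=d^cr$, so the lift agrees with the standard structure of $\C^{2k}$. The action of $\C^*$ is holomorphic.

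\begin{lm}\label{stretch}
Let $\C^*$ act holomorphically on an almost complex manifold, with generators $Z$ and $\xi=JZ$. Let $U$ be an $S^1$-invariant open set which meets each flow line of $Z$ in an interval. Suppose $U$ has an invariant symplectic form $\o$ taming $J$, with moment map $\mu$. Then for every smooth nondecreasing function $g$, the map $F_g(y)=e^{g(\mu(y))}y$ is an open embedding of $U$, and $\o$ tames $F_g^*J$.
\end{lm}
Proof: We have $d\mu(Z)=\o(Z,JZ)>0$ off the fixed points, so $F_g$ is increasing along flow lines and is an embedding. Put $c=1+g'(\mu)\,d\mu(Z)\ge1$. The structure $J'=F_g^*J$ equals $J$ at the fixed points and on $H=\ker d\mu\cap J\ker d\mu$, and $J'Z=c\,\xi$. For $h\in H$ let $e=h+a\xi+bZ$ and $e'=h+(a/c)\xi+bZ$. Since $\o(H,\xi)=0$,
\[\o(e,J'e)=\o(e',Je')+(c-1)(b^2+a^2/c^2)\,d\mu(Z).\]
This is positive for $e\ne0$. \qed

\medskip
For small $\ve$, the flow of $Z$ identifies $\{|\mu|<\ve\}\subset W$ with a neighborhood of $P$ in $\CN$. The form $\o$ tames $J$ in the charts. It also tames $J$ along $P^*$, where the horizontal space is $\o$-orthogonal to $Z$ and $\xi$. Hence it tames $J$ on $\{|\mu|<\ve\}$ for small $\ve$. Apply Lemma~\ref{stretch} with a surjective $g:(-\ve,\ve)\to\R$ which vanishes near $0$. Then $F_g$ is a diffeomorphism onto $\CN$. Thus $\CN$ has a taming symplectic form, $J$ is compatible near $\ti L_0\cap\ti L_1$, and Lemma~\ref{top} holds for $\CN$. The relative class of this form is $\pi^*[\o]$, because $\CN$ retracts onto $P$.

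\subsection{Holomorphic strips through the singular points}

Let $S=\R\x[0,1]$, with coordinate $\zeta=s+it$. A {\em strip in $\CN$} is a $J$-holomorphic map $u:S\to\CN$ with $u(s,j)\in\ti L_j$ and with limits $\ev_\pm(u)$ as $s\to\pm\infty$. A {\em strip in $X$} is a continuous map with the corresponding boundary conditions and limits, which is $J$-holomorphic over $X^*$ and is a holomorphic matrix function near the cone points. The area $E(u)$ is the value of $[\o]$ on $u$. By Stokes' theorem it equals $\int u^*\o$ in either space, and $E(u)=E(\pi u)$.

The components $Y$ of $\ti L_0\cap\ti L_1$ are the point $\th$, circles and tori. Let $\ind u$ be the Fredholm index of a strip in $\CN$ with its left end fixed and its right end free in its component. It is additive under concatenation. Since $\CN$ and the $\ti L_j$ are simply connected, Lemma~\ref{top} gives $\gr Y\in\Z_4$ and $a(Y)\in\R$, both zero for $\th$, such that for every $u$ from $Y$ to $Y'$
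\begin{equation}\label{mono}
\ind u\equiv\gr Y-\gr Y'\pmod 4,\qquad E(u)=\kappa\ind u+a(Y)-a(Y').
\end{equation}

We also use {\em continuation strips}. For these, $L_1$ moves with $s$ under a Hamiltonian $H_s$ of compact support in $\R\x X^*$, and $J$ depends on $s$, converging rapidly as $s\to\pm\infty$. In this case $E$ is the area corrected by $\pm\int H_s(u(s,1))\,ds$, with the sign which makes it a homotopy invariant. Then (\ref{mono}) still holds. The correction is at most $\int\max|H_s|\,ds$, and it is continuous under convergence almost everywhere. The results of this subsection apply to continuation strips and to families of them.

We use the standard analysis of strips for compact Lagrangians in clean intersection \cite{fl, fr, fooo, sc}, in the following form. Strips converge exponentially at the ends. Regular strips form manifolds of the expected dimension. A sequence in a compact set, with bounded area and gradient, has a subsequence converging to a broken strip, with exponential decay on the necks. Regular once-broken strips with transverse evaluation maps form a collared boundary. A relative spin structure gives orientations compatible with gluing and with products.

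\begin{lm}\label{lift}
Every strip $\bar u$ in $X$ is the projection of a strip in $\CN$.
\end{lm}
Proof: We may assume that $\bar u$ is not constant at $\th$. By reflection, $M$ extends holomorphically across each boundary point which maps to a cone point. At an end with limit $\th$ it extends across $q=0$, where $q=e^{\pm\pi\zeta}$. So only finitely many points of $S$ map to cone points.

At such a point or end write $M=q^mM_0$ in a local coordinate $q$, with $M_0(0)\ne0$. At an interior point factor $M_0=z_0w_0^T$ holomorphically, and take the lift $(q^mz_0,w_0)$. At a boundary point on $L_0$, or at an end, choose $q$ real on the boundary and $M\ge0$ for $q>0$. Then $M_0\ge0$ on the real axis, and some diagonal entry of $M_0(0)$ is positive. Dividing its column and its row by its square root gives $M_0=z_0w_0^T$, with $w_0=\bar z_0$ on the real axis. The sign of $M$ for $q<0$ shows that $m$ is even at a boundary point and odd at an end. In both cases $q^{m/2}(z_0,w_0)$ satisfies the boundary conditions. Boundary points on $L_1$ are treated in the same way with $-M$.

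These local lifts extend to a smooth lift $u_0$ with boundary on the $\ti L_j$ and with exponential convergence at the ends. There is no obstruction, because the lift is not prescribed on the rest of $\bd S$. Then $\bd_su_0+J\bd_tu_0=-\eta Z$ for an exponentially decaying complex function $\eta$, where $iZ$ means $\xi$. The problem
\begin{equation}\label{dbar}
\bd_sf+i\bd_tf=\eta,\qquad \operatorname{Re}f|_{\bd S}=0,\qquad f(-\infty)=0
\end{equation}
has a unique bounded solution, and $f(+\infty)=i\int_S\operatorname{Im}\eta$. The required lift is $e^fu_0$. \qed

\begin{lm}\label{trans}
For generic admissible $J$ all strips in $\CN$ are regular. It suffices to vary $J$ outside given neighborhoods of the cone points and of $L_0\cap L_1$, provided that the strips which project into these neighborhoods are regular. If $L_0\cap L_1$ is finite, a nonconstant strip has index at least $1$, and at least $2$ if it starts at $\th$.
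\end{lm}
Proof: A strip which projects into a cone neighborhood, or into a small neighborhood of a clean component, has area zero. So it is constant and regular. Suppose that $\pi u$ leaves the given neighborhoods. Let $\lambda$ annihilate the image of the linearized operator $D_u$ and all variations of $J$.

By the $\C^*$-invariance, $D_u(fZ)=(\bd_sf+i\bd_tf)Z$. So (\ref{dbar}) shows that $\lambda$ annihilates $Z$ and $\xi$ at every point. The points at which $\bd_s\pi u\ne0$, and whose value is neither a limit nor taken elsewhere on the same line $\R\x\{t\}$, form an open dense set \cite{fhs}. The proof given there uses only local arguments and unique continuation, so it applies on the connected complement of the finitely many points which map to cone points. At such a point outside the neighborhoods, variations of $J$ show that $\lambda$ annihilates the horizontal vectors. Thus $\lambda$ vanishes on an open set, and hence everywhere. The Sard--Smale theorem gives the first two claims.

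If $L_0\cap L_1$ is finite, each $Y$ is an orbit. Then $\ev_-$ is a submersion, with fibres of dimension $\ind u$. Translation acts freely on these fibres, and for $Y=\th$ so does $\R\x S^1$. \qed

\medskip
For continuation strips we may vary $J$ at any $(s,t)$, so only those with constant projection need comment. The constant strip at $\th$ is regular of index zero. For a generic isotopy of $L_1$ there are no others. The same is true in a generic path of isotopies, except at an end where the data are independent of $s$, and there the constant strips are regular.

A {\em chain of strips} is a finite sequence of strips, each starting on the component where the previous one ends.

\begin{lm}\label{weak}
Let $\bar u_\nu$ be strips in $X$ between two fixed components, with $E(\bar u_\nu)=E$. Let $O$ be a small closed neighborhood of $L_0\cap L_1$. After passing to a subsequence, there is a chain $\bar u^1,\dots,\bar u^l$ between the same components with $\sum E(\bar u^i)\le E$. If equality holds, the gradients of the $\bar u_\nu$ are uniformly bounded, and their images eventually lie in any neighborhood of $O\cup\bigcup\bar u^i(S)$.
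\end{lm}
Proof: We measure gradients in a metric which is the flat matrix metric near the cone points. Then $|d\bar u|^2\,ds\wedge dt\le c\,\bar u^*\o$. The space $X$ is covered by finitely many smooth ambient charts, namely open sets of $X^*$ and balls of matrices. In the latter the boundary values lie in the totally real subspace of Hermitian matrices. So a gradient bound gives bounds on all derivatives. By the usual rescaling argument \cite{ms}, a definite amount of area concentrates wherever the gradients blow up, and the gradient is small where the area is small.

Hence all but a bounded number of the squares $[m,m+1]\x[0,1]$ have small gradient, and therefore map into $O$. Group the remaining squares into clusters whose mutual distances diverge. Around each cluster, translates of $\bar u_\nu$ converge outside a finite set to a holomorphic map $\bar u^i$. Between two clusters $\bar u_\nu$ stays in one component of $O$. Fatou's lemma gives the inequality, and it is strict if the gradients blow up. The last assertion follows.

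It remains to see that $\bar u^i$ is a strip. Near a missing point, its gradient in cylindrical coordinates tends to zero. So the images of small circles, or half circles, have diameter tending to zero. Suppose the connected limit set is not a point. Then it contains some $x\in X^*$ and some $y\ne x$. There are infinitely many disjoint annuli, or half annuli, which have both ends near $y$ and pass near $x$. The monotonicity lemma \cite{si}, applied near $x$ to the graph, bounds their areas from below. This is impossible. So $\bar u^i$ extends continuously, and then holomorphically in an ambient chart. At an end of $S$ the gradient tends to zero, so $\bar u^i$ converges to $\th$ or approaches a clean component in $X^*$. In the second case it converges by the standard theory. \qed

\begin{pro}\label{compact}
Suppose that every chain of strips in $\CN$ from $Y$ to $Y'$ has total index greater than $j-4$. Then the strips of index $j$ from $Y$ to $Y'$ lie in a compact subset of $\CN$ and have uniformly bounded gradient.
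\end{pro}
Proof: Take a sequence $u_\nu$. Apply Lemma~\ref{weak} to $\pi u_\nu$, and lift the resulting chain by Lemma~\ref{lift}. By (\ref{mono}) its total index is at most $j$ and is congruent to $j$ modulo $4$. So it equals $j$. Thus no area is lost, and all derivatives of $\pi u_\nu$ are bounded.

Extend $\rho$ to a positive smooth function on $X^*$, and put $f=\log\rho+\log(2\cosh 2r)$. In the charts $f=\log(|z|^2+|w|^2)$, which is plurisubharmonic. The sets $\{f\le c\}\subset\CN$ are compact. Away from the cone points, $\log\rho\circ u_\nu$ has bounded Laplacian. So does $r\circ u_\nu$, whose Laplacian is the pullback of the curvature of $A$. Since $\log\cosh$ is convex with bounded slope, $\Delta(f\circ u_\nu)\ge-c$ on $S$, with $c$ independent of $\nu$. Now $f\circ u_\nu+ct^2/2$ is subharmonic, bounded above, and uniformly bounded above on $\bd S$. By the maximum principle the $u_\nu$ lie in a compact set.

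A bubble in $\CN$ would have constant projection, hence area zero. So the gradients are bounded. \qed

\medskip
For finite $L_0\cap L_1$ and generic data, this covers Floer strips and continuation strips of index at most $3$. In generic one-parameter families, where indices are at least $-1$, it covers index at most $2$.

For the orientations, let $B=\mathfrak{su}(2)^{\op k}$, regarded as an equivariant bundle on $\CN$. We have $T\ti L_j\op\R^k\cong B$ equivariantly. So $T\ti L_j\op B$ has an equivariant spin structure, which is unique because $\ti L_j$ is simply connected. We use these relative spin structures. The resulting orientation systems on the orbits $Y$ are equivariant, hence trivial, and we fix generators of them. We orient a fibre of $\ev_-$ as the direction $\bd_su$ followed by its quotient by translation.

\subsection{The chain complex and its filtration}

In this subsection $L_0\cap L_1$ is finite and $J$ is generic. The moduli spaces first define a complex with coefficients in chains on the circle, in the manner of \cite{bc}.

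For a torus $Y$ of any dimension, let $\CA(Y)$ be the complex of integral affine polyhedral chains, modulo subdivision and degenerate chains. Write $b$ for its boundary. On a circle the $1$-chains are the integer step functions. So a continuous map from a compact oriented $1$-manifold to a circle defines a $1$-chain, namely its local degree. A pushforward whose dimension exceeds that of the target is declared to be zero.

Let $\CM^j(Y,Y')$ be the space of nonconstant strips of index $j$ modulo translation, compactified by broken strips. Put $\CC=\bigoplus_Y\CA(Y)$, where a chain $\s$ on $Y$ has degree $\dim\s+\gr Y$, and define
\begin{equation}\label{big}
D\s=b\s+(-1)^{\dim\s}\sum_{j,Y'}(\ev_+)_*\big(\s\x_Y\CM^j(Y,Y')\big).
\end{equation}
Only $j=1,2$ contribute. Let $\chi\s$ be the chain swept out by $\s$ under the circle action. Then $\chi^2=0$ and $D\chi+\chi D=0$.

\begin{pro}\label{cont}
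We have $D^2=0$. The homotopy type of $\CC$ over $\Lambda$ does not depend on $J$ or on the Hamiltonian perturbation of $L_1$.
\end{pro}
Proof: Consider the spaces $\s\x_Y\CM^j(Y,Y'')$ of dimension at most $\dim Y''+1$. They have $j\le3$, so they are compact. All fibre products are transverse, by equivariance. A space of dimension one is a compact $1$-manifold, and pushforward commutes with the boundary. A space of dimension two is an oriented surface with boundary, outside a finite set of corners. Any continuous map from it to a circle is proper over a neighborhood of a generic point, so its boundary has local degree zero there.

These identities are the components of $D^2\s=0$, provided that the terms discarded in (\ref{big}) do not occur in the boundaries. Such a term would be a one-dimensional family ending at $\th$, followed by a strip of index one from $\th$. There is no such strip, by Lemma~\ref{trans}.

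Continuation strips define a map $\s\mapsto\sum(\ev_+)_*(\s\x_Y\CK)$, where $\CK$ runs over their compactified moduli spaces. One-parameter families define homotopies in the same way. All these maps are $\Lambda$-linear. The argument just given proves the chain map and homotopy identities, since it needs only spaces of dimension at most two, and since nonconstant strips from $\th$ come in free $S^1$-orbits. The composite of two opposite continuation maps is therefore homotopic to the map given by constant data. That map is the identity, because translation does not change $\ev_\pm$. \qed

\medskip
For each irreducible intersection point choose a base point $x$ on its circle $O_x$, and let $C$ be free on these points. A strip between two circles has a {\em holonomy} $h(u)=\ev_+(u)/\ev_-(u)\in S^1$. Let $\bd$, $d_K$ and $\delta_K$ be the signed counts of the finite sets $\CM^1(O_x,O_y)/S^1$, $\CM^1(O_x,\th)/S^1$ and $\CM^2(\th,O_y)/S^1$. For $u$ in the first set let $\epsilon(u)$ be its sign, and choose $\ell(u)\in\R$ with $e^{i\ell(u)}=h(u)$.

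\begin{df}\label{vmap}
The coefficient of $z$ in $vx$ is
\[\frac1{2\pi}\Big(\int_{\CM^2(O_x,O_z)/S^1}d\arg h+\sum\epsilon(u)\epsilon(u')\big(\ell(u)+\ell(u')\big)\Big).\]
The integral is the total change of the argument, and the sum is over the broken strips $(u,u')$ from $O_x$ to $O_z$.
\end{df}

The boundary point $(u,u')$ has sign $-\epsilon(u)\epsilon(u')$ and holonomy $h(u)h(u')$. So each component of the $1$-manifold contributes an integer winding number.

\begin{lm}\label{small}
As a complex over $\Lambda$, $\CC$ is the direct sum of the complex $\ti C$ of (\ref{scx}) and a contractible complex on which $\chi=0$.
\end{lm}
Proof: Put $\hat x=x-\sum\epsilon(u)[0,\ell(u)]_y$. The sum is over all $y$ and all $u\in\CM^1(O_x,O_y)/S^1$, and $[0,\ell]_y$ is the path $e^{it}y$ for $t$ from $0$ to $\ell$. Substitution in (\ref{big}) gives
\[D\hat x=\widehat{\bd x}+\chi vx+d_K(x)\th,\qquad D\th=\chi\delta_K,\qquad\chi\hat x=\chi x.\]
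So the elements $\hat x$, $\chi x$ and $\th$ span a copy of $\ti C$. Let $Q$ consist of the $1$-chains which vanish just to the right of the base points. The $1$-chains form $\chi C\op Q$, and $b$ maps $Q$ isomorphically onto the $0$-chains of total weight zero on each circle. Hence $\CC=\ti C\op(Q\op DQ)$, and $D$ is injective on $Q$. Finally $\chi Q=0$ and $\chi DQ=-D\chi Q=0$. \qed

\medskip
The complex $(C,\bd)$ is $\ti C/\ker\chi=\CC/\ker\chi$. Its homology $\HF_*$ therefore depends only on the homotopy type over $\Lambda$. The parity of $\gr$ is the intersection sign, up to an overall sign, so the Euler characteristic is Lin's intersection number up to sign.

We unroll the grading by using pairs $(Y,j)$ with $j\in\Z$ and $j\equiv\gr Y\pmod4$. The {\em action} of such a pair is $a(Y)+\kappa j$. By (\ref{mono}), a strip $u$ lowers the action by $E(u)$. There are finitely many pairs in each degree.

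The {\em critical values} are the areas of continuous strips from the unperturbed intersection $\ti L_0\cap\ti L_1$ to $\th$, together with their translates by $4\kappa\Z$. They are finite in number modulo $4\kappa$, because the intersection is a compact real algebraic set. Let $r$ be any other real number, and take the perturbation small. Filter the unrolled complex $C$ by the conditions that the action be less than $r+4\kappa l$, for $l\in\Z$. Each successive quotient is a shifted copy of the complex generated by the pairs with action in $(r,r+4\kappa)$. Following \cite{l2}, we denote its homology by $I^{(r)}_*$. The filtration gives a spectral sequence from $I^{(r)}_*$ to $\HF_*$.

Between small perturbations, the maps and homotopies of Proposition~\ref{cont} raise the action by an arbitrarily small amount. So they preserve this filtration. Hence the spectral sequence, from $I^{(r)}_*$ on, does not depend on $J$ or on the small perturbation.

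\subsection{Change of framing}

We need to compare two spaces $\CN'$ and $\CN''$ lying over an open set $V\subset X$ which contains $L_0\cup L_1$. Each is a holomorphic principal $\C^*$-bundle over $V\cap X^*$, for the same $J$, and each has the standard form near the cone points. There are three cases.
\begin{enumerate}
\item[(a)] They come from two choices of $Z$.
\item[(b)] They come from two punctures joined by an arc of the lower tangle.
\item[(c)] They come from a puncture and from the neck of a connected sum, as in \S 3.1.
\end{enumerate}
In (b) and (c) we match the standard charts as follows. Near an orbit of reducibles, the doubly framed space has the normal form $T^*S^1\x\C^{2k}$. Both of its circle reductions are $\C^{2k}$. This gives a local symplectomorphism between the two framed spaces which induces the identity on $X$, and which is equivariant up to inverting the circle. We use it to transport the chart, and exchange $z$ and $w$ if the circle is inverted.

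In every case the two framed loops are the same oriented meridian in the lower tangle complement. This gives an equivariant identification $\ti L_0'=\ti L_0''$, and hence an identification of the components $Y$.

\begin{lm}\label{frame}
There is an equivariant bijection $u'\mapsto u''$ between the strips in $\CN'$ and those in $\CN''$. It preserves the projection, $\ev_-$, the index, regularity and the orientations, and it extends continuously to broken strips. Moreover
\[\ev_+(u'')=e^{i\psi(u')}\ev_+(u'),\]
where $\psi$ is an $\R\x S^1$-invariant real function which extends continuously and additively to broken strips.
\end{lm}
Proof: Let $\CN'''$ be the fibre product of $\CN'$ and $\CN''$ over $V\cap X^*$. Extend it over each cone point by $\{|z||w|<\rho_0\}\x\C^*$, with the two projections $(y,c)\mapsto y$ and $(y,c)\mapsto cy$, the second followed by the exchange if necessary. Then $\CN'''$ is a holomorphic principal $\C^*$-bundle over all of $\CN'$, and also over all of $\CN''$. The boundary conditions $\ti L_j'''$ are circle bundles over both $\ti L_j'$ and $\ti L_j''$. The identification $\ti L_0'=\ti L_0''$ is a section of $\ti L_0'''$.

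Given $u'$, lift it along $t=0$ by this section, and extend the lift by parallel transport in $t$. Correct the result by (\ref{dbar}). We obtain the unique holomorphic lift whose left limit lies on the section. Let $u''$ be its projection. The construction is symmetric, so it is a bijection, and $\psi=\int\operatorname{Im}\eta$. We have $|\eta(s,t)|\le c\max|du'(s,\cdot)|$. The exponential decay on necks therefore gives the claims about broken strips.

The linearized operator in $\CN'''$ is an extension of the one in $\CN'$ by the invertible operator (\ref{dbar}), and likewise for $\CN''$. So the indices, cokernels and determinant lines agree. The two bundles $B$ are identified on $\CN'''$ by parallel transport between the framings. The two relative spin structures on $\ti L_j'''$ are $T^2$-equivariant. They differ by an element of $H^1_{T^2}(\ti L_j''';\Z_2)=H^1_{S^1}(\ti L_j';\Z_2)=0$. So the orientations agree, for corresponding generators of the orientation systems. \qed

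\begin{pro}\label{indep}
The homotopy type of $\ti C$ over $\Lambda$, and the spectral sequence of \S 2.3, depend only on the bridge presentation.
\end{pro}
Proof: Proposition~\ref{cont} deals with $J$ and the perturbation, Lemma~\ref{small} with the base points and the numbers $\ell$, and Lemma~\ref{chart} with the charts. In cases (a) and (b), use Lemma~\ref{frame} and take $\ell''=\ell'+\psi$. Then $\bd$, $d_K$, $\delta_K$ and the actions are unchanged. In Definition~\ref{vmap} the change in the integral cancels the change in the sum, so $v$ is unchanged too. The same argument, with $t=1$ in place of $t=0$, applies to two punctures joined by an upper arc. Since $K$ is connected, the choice of puncture does not matter. \qed

\section{The symplectic Floer complex of a composite knot}

\subsection{Strips of low index}

Let $\Si_i$ be a bridge presentation of $K_i$, for $i=1,2$. Choose punctures $p_i$ of opposite signs. Remove small balls about them and glue, matching the lower tangles. This gives a bridge presentation $\Si=\Si_1\#\Si_2$ of $K_1\#K_2$. The composite braid of \cite{l2} is of this form. A one-bridge summand changes nothing, so we assume that neither summand is of that kind.

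Objects belonging to $\Si_i$, framed at $p_i$, carry the index $i$. We fix generic data for them, with finite intersections. By (F2), for small $\ve$ the space $X$ of $\Si$ contains the open set
\[V=\{(y_1,y_2)\in W_1\x W_2:\ \mu_1+\mu_2=0,\ |\mu_1|<2\ve\}/S^1 .\]
It contains all the cone points, since the neck encloses an odd number of punctures. By van Kampen's theorem $L_j=(\ti L_j^1\x\ti L_j^2)/S^1$. The perturbations of the two factors induce a perturbation of $L_1$, generated by a cutoff of the sum of their Hamiltonians. The intersection $L_0\cap L_1$ is clean. It consists of $\th$, the points $x\star\th$ and $\th\star y$, and the circles $x\star y=(O_x\x O_y)/S^1$.

We frame $\Si$ at an end of the lower arc which passes through the neck. The standard charts are obtained from the product charts as in \S 2.4. This defines $\CN$, and the components of $\ti L_0\cap\ti L_1$ are identified with the products $Y_1\x Y_2$.

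Let $V^{\C}$ be the quotient of $\CN_1\x\CN_2$ by the diagonal $\C^*$, where an orbit whose closure contains a fixed point is identified with that point. Over $X_1^*$ it is a bundle with fibre $\CN_2$, and symmetrically over $X_2^*$. Over a product of cone neighborhoods it is an open set of matrices of rank at most one. The set $V$ is open in $V^{\C}$, and inherits an almost complex structure $J$. This structure is tame for small $\ve$. Indeed, the tangent space of $V$ is identified, symplectically and complex linearly, with the largest complex subspace tangent to $\{\mu_1+\mu_2=0\}$. After decreasing $\ve$, extend $J$ to an admissible structure on $X$.

The action of $\C^*$ on the first factor descends to $V^{\C}$. Its moment map on $V$ is $\mu_1$, and the circle acts freely where $\mu_1\ne0$. The projections $\Pi_i:V^{\C}\to X_i$ are holomorphic and invariant. Let $\beta\ge0$ be a cutoff function, equal to $1$ on $[-\ve/4,\ve/4]$ and supported in $(-\ve/2,\ve/2)$. For $\tau>0$ define
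\[g_\tau(0)=0,\qquad g_\tau'(\mu)=\sum_\pm\frac{\beta(\mu\mp\ve)}{2\sqrt{(\mu\mp\ve)^2+\tau^2}} .\]
Put $J^\tau=F_{g_\tau}^*J$ on $V$, and $J^\tau=J$ elsewhere. By Lemma~\ref{stretch} it is admissible.

The map $F_{g_\tau}$ identifies $(V,J^\tau)$ with an open set of $V^{\C}$. Let $\CN'$ be the preimage of this set in $\CN_1\x\CN_2$, and let $\CN''=\pi^{-1}(V)\subset\CN$. This is case (c) of \S 2.4. The limit $g_0$ maps $(-\ve,\ve)$ onto $\R$, so $F_{g_0}$ maps $V_0=\{|\mu_1|<\ve\}$ onto $V^{\C}$. Consequently every compact subset of $V^{\C}$ lies in $F_{g_\tau}(V_0)$ for all small $\tau$.

Let $\overline V_0$ be the symplectic cut \cite{le} obtained from $\{|\mu_1|\le\ve\}$ by collapsing the boundary circles. Let $R=R_+\cup R_-$ be the resulting divisor.

\begin{lm}\label{area}
For every strip $u$ in $\overline V_0$,
\[E(u)=E(\Pi_1u)+E(\Pi_2u)+2\pi\ve\,(u\cdot R).\]
\end{lm}
Proof: The space $V_0$ retracts onto $(P_1\x P_2)/S^1$. There $\o$ is the sum of the pullbacks of the two reduced forms, and the same holds for the local primitives. So the relative class $[\o]-\Pi_1^*[\o]-\Pi_2^*[\o]$ vanishes on $V_0$. It is therefore a combination of the Thom classes of the connected manifolds $R_\pm$. To find the coefficients, evaluate on the disc swept out by a half orbit of $\C^*$ from a generic point of $L_0$ to $R_\pm$. This disc has area $2\pi\ve$, has constant projections, and meets $R$ once. \qed

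\begin{pro}\label{neck}
For small $\tau$, every $J^\tau$-strip in $\CN$ of index at most $3$ projects into $V$. Under Lemma~\ref{frame} these strips correspond to all the pairs $(u_1,u_2)$ of strips in $\CN_1$ and $\CN_2$ with $\ind u_1+\ind u_2\le3$. In particular they are regular.
\end{pro}
Proof: By Proposition~\ref{compact} the pairs lie in a compact set, hence in $\CN'$ for small $\tau$. So it suffices to prove the first statement. Let $\tau_\nu\to0$, and let $u_\nu$ be $J^{\tau_\nu}$-strips of index at most $3$. By (\ref{mono}) we may assume that their components $Y$ and $Y'$, their index $j$ and their area $E$ are fixed. We show that a subsequence projects into $V$.

We describe the degeneration at $\mu_1=\ve$, as in \cite{ip}; the one at $-\ve$ is the same. Let
\[\CY=\{(y,c_1,c_2)\in V\x\C^2:\ \mu_1(y)-\ve=\tfrac12(|c_2|^2-|c_1|^2),\ |\mu_1(y)-\ve|<\ve/4\}/S^1,\]
where the circle acts by $(gy,gc_1,g^{-1}c_2)$. This is a smooth symplectic manifold with a tame almost complex structure, and it does not depend on $\tau$. On the hypersurface $c_1c_2=\tau$ we may take $c_1$ and $c_2$ positive. This identifies the hypersurface symplectically with $\{|\mu_1-\ve|<\ve/4\}\subset V$. The map $c_1^{-1}y$ to $V^{\C}$ is holomorphic. We have $c_1^2=\sqrt{(\mu_1-\ve)^2+\tau^2}-(\mu_1-\ve)$, so $-\log c_1$ and $g_\tau$ differ by a constant. Hence the induced structure is $J^\tau$.

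Away from $\mu_1=\pm\ve$ the structures $J^\tau$ converge smoothly. So the proof of Lemma~\ref{weak} applies to $\pi u_\nu$, with the two manifolds $\CY$ as further ambient charts. The limit maps take values in the space obtained from $X$ by collapsing the circles in $\mu_1=\pm\ve$. In $\CY$ this space is $\{c_1c_2=0\}$, and $\overline V_0$ is $\{c_2=0\}$. A limit map lies in $V_0$ near $\bd S$, and along it $c_1$ and $c_2$ are holomorphic sections of line bundles. By unique continuation it lies in $\overline V_0$, where its singularities are removed as before. We obtain a chain $\bar u^1,\dots,\bar u^l$ in $\overline V_0$, which meets $R$ in finitely many points, with positive multiplicities.

By Lemma~\ref{lift}, each $\Pi_i\bar u^m$ lifts to a strip in $\CN_i$, whose index is nonnegative. Let $j'\ge0$ be the total index of all these lifts, and let $E'$ be their total area. For small $\tau$ the pairs of lifts lie in $\CN'$. By Lemmas~\ref{frame} and~\ref{area} they give a chain in $\CN$ from $Y$ to $Y'$, of index $j'$ and area $E'$. Now (\ref{mono}) and Lemma~\ref{area} give $j\equiv j'\pmod4$ and
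\[3\kappa\ge\kappa(j-j')=E-E'=\Big(E-\sum E(\bar u^m)\Big)+2\pi\ve\sum\bar u^m\cdot R .\]
Both terms on the right are nonnegative. Hence $j=j'$ and both terms vanish. So the $\bar u^m$ lie in $V_0$ and no area is lost. By the last assertion of Lemma~\ref{weak}, $\pi u_\nu$ lies in $V_0$ for large $\nu$. \qed

\subsection{The tensor product formula}

Fix $\tau$ as in Proposition~\ref{neck}. It remains to perturb the circles $x\star y$. The local computation is a case of Po\'zniak's \cite{po}, and we include it.

Near $x\star y$ the space $X$ is the product of a ball in $X_1^*$, a ball in $X_2^*$ and a flat cylinder with coordinate $\varphi+i\varrho$. The form, the complex structure and the Lagrangians all split, and both Lagrangians are $\{\varrho=0\}$ in the cylinder. Let $U$ be a union of small neighborhoods of the components of $L_0\cap L_1$. Put $H=\cos\varphi$ near the closure of $U$ at each circle, and cut it off. Move $L_1$ by a small multiple of $H$, so that its cylinder factor becomes $\{\varrho=\eta H'(\varphi)\}$ with $\eta>0$. Each circle is replaced by two transverse points, $(x\star y)_0$ at $\varphi=0$ and $(x\star y)_1$ at $\varphi=\pi$.

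We use continuation strips from the unperturbed pair to the perturbed one. The moving condition in the cylinder is $\varrho=\eta\lambda(s)H'(\varphi)$, where $\lambda$ increases from $0$ to $1$. All almost complex structures are close to $J^\tau$, equal to it on $U$, and equal to it at $s=-\infty$. Call a strip {\em short} if it projects into $U$. Short strips have $E=O(\eta)$. By the proof of Lemma~\ref{weak}, all others have $E\ge\hbar$ for some $\hbar>0$ independent of the small number $\eta$. We also take $\hbar$ below the area of every nonconstant strip in $\CN_1$ and $\CN_2$.

\begin{lm}\label{local}
Short strips are regular. Modulo $S^1$, the only short continuation strip ending at $\th$, $x\star\th$, $\th\star y$ or $(x\star y)_1$ is constant. Those ending at $(x\star y)_0$ form a compactified $1$-manifold, which $\ev_-$ maps to $x\star y$ with degree $\pm1$.
\end{lm}
Proof: Near an isolated point a short strip has area zero and is constant. Near a circle the same holds for its components in the two balls, where the linearized operators are invertible. What remains is a strip in the cylinder, which has one $S^1$-orbit of lifts to $\CN$.

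With its left end free, a continuation strip in the cylinder has index $0$ if it ends at $\varphi=\pi$, and index $1$ if it ends at $\varphi=0$. The nonconstant short Floer strips are the two lunes from $\pi$ to $0$, which have index $1$. A Cauchy--Riemann operator of nonnegative index on a line bundle over $S$ is surjective. Together with (\ref{dbar}), this gives the regularity.

By Stokes' theorem, a continuation strip ending at $\varphi_+$ has area
\[\eta\Big(H(\varphi_+)-\int\lambda'(s)H(\varphi(s,1))\,ds\Big).\]
For $\varphi_+=\pi$ this is at most zero, so the strip is constant. Hence the $1$-manifold for $\varphi_+=0$ has exactly two ends, namely this constant followed by either lune. Lift the strips to the universal cover of the cylinder so that they end at $0$. Then $\ev_-$ becomes a real function, with the values $\pi$ and $-\pi$ at the two ends. \qed

\medskip
By Lemma~\ref{trans} we can now make all strips regular. Let $\CC$ and $\ti C$ be the complexes of the perturbed pair.

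\begin{thm}\label{tensor}
There is an isomorphism $\ti C_1\ox\ti C_2\to\ti C$ of complexes over $\Lambda$. On the quotients by $\ker\chi$ it is given, up to signs, by
\begin{gather*}
x\ox\th\mapsto x\star\th,\qquad\th\ox y\mapsto\th\star y,\\
x\ox y\mapsto(x\star y)_0,\qquad\chi x\ox y\mapsto(x\star y)_1,
\end{gather*}
plus terms which lower the action by at least $\hbar/2$. The displayed terms change the action by $O(\eta)$.
\end{thm}
Proof: {\em Step 1: chains on the tori.} Let $\CB=\bigoplus\CA(Y_1\x Y_2)$. Apart from $b$, each term of the differential (\ref{big}) of $\CC_i$ is of one of three kinds. It sweeps by a fixed chain on $S^1$, or it is a multiple of the projection from a circle to $\th$, or it is a multiple of the product with a circle. Each of these operations makes sense in the presence of another factor. Their sum for $i=1,2$, with the Koszul signs, together with $b$, defines an operator $D$ on $\CB$.

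The cross product $\CC_1\ox\CC_2\to\CB$ commutes with $D$. Chains on $T^2$ act on $\CB$ by sweeping, and $D$ satisfies the Leibniz rule for this action. Since points generate $\CB$ under the action, $D^2=0$. Let $\chi$ act on $\CB$ by the diagonal circle. By Lemma~\ref{small} we get a chain map $\iota:\ti C_1\ox\ti C_2\to\CB$.

This map commutes with $\chi$ only up to homotopy. Let $\Theta\in\CA(T^2)$ be a triangle whose boundary is the diagonal circle minus the two coordinate circles. Then $\chi\iota-\iota\chi=D\Theta\iota-\Theta\iota D$. The tensor product has a basis consisting of $\th\ox\th$ and the elements $e$ and $\chi e$, where $e$ runs over the four kinds of elements in the statement. Put $G(\chi e)=\Theta\iota(e)$, and $G=0$ on the other basis elements. Then $\chi G+G\chi=\Theta\iota$, because both sides vanish on $\chi e$ and on $\th\ox\th$ for reasons of dimension. Therefore
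\[\iota'=\iota+DG+GD\]
is a chain map which commutes with $\chi$. It fixes $\th\ox\th$. Up to terms of action lower by at least $\hbar$, the chain $\iota'(e)$ is a point for the first three kinds of $e$, and it is $\pm O_x\x\{y\}$ for the fourth.

{\em Step 2: the continuation spaces.} Let $\CK^j(Y,Y')$ be the compactified space of continuation strips of index $j\le2$. Apart from the constant at $\th$, the unbroken strips form a manifold of dimension $\dim Y+j$ with a free circle action. So $j\ge-1$. The strips at the two ends have nonnegative index, by Proposition~\ref{neck} and Lemma~\ref{trans}. Hence Proposition~\ref{compact} shows that $\CK^j$ is compact. The strips which break off at the left have index at most $3$, so they are the pairs of Proposition~\ref{neck}.

The torus $T^2$ acts on these pairs, acts transitively on each $Y$, and acts on $\CB$ by automorphisms over $\Lambda$. Compose $\iota'$ with a generic element of $T^2$. By Sard's theorem, all fibre products of faces of chains in the image of $\iota'$ with strata of the $\CK^j$ are then transverse.

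We must also remove the phase $\psi$ of Lemma~\ref{frame}. Choose continuous invariant functions $\Psi:\CK^j\to\R$ such that
\[\Psi(u,w,u^+)=\psi(u)+\Psi(w)\]
on broken strips. Here $w$ is the continuation strip, and $u$ and $u^+$ are the possibly empty parts to its left and right. Such functions exist by induction on $j$, using the additivity of $\psi$ and Tietze's theorem. For a transverse chain $\s$ on $Y$ define
\[\Phi(\s)=\sum_{j,Y'}(e^{-i\Psi}\ev_+)_*\big(\s\x_Y\CK^j(Y,Y')\big)\in\CC .\]
This commutes with $\chi$.

{\em Step 3: $\Phi$ is a chain map.} As in Proposition~\ref{cont}, we examine the boundaries of the fibre products of dimension at most two. The boundary of $\s$ gives $\Phi(b\s)$. Breaking at the right gives $D\Phi(\s)$, after $u^+$ is rotated by $e^{-i\Psi(w)}$.

For breaking at the left, let $u$ correspond to the pair $(u_1,u_2)$, and put $w'=e^{-i\psi(u)}w$. The matching condition becomes $\ev_-(w')=(\ev_+u_1,\ev_+u_2)$, and the final evaluation becomes $e^{-i\Psi(w')}\ev_+(w')$. Thus $\psi$ has disappeared. By the multiplicativity of degrees, the contribution of such a stratum is $\Phi$ of the chain swept out by $(\ev_+u_1,\ev_+u_2)$. It is zero if this evaluation factors through a space of smaller dimension. Indeed, a stratum of dimension zero is then empty, and on a stratum of dimension one $w'$ is locally constant.

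If $u_1$ and $u_2$ are both nonconstant, they can be translated independently, so the stratum contributes zero. The strata with one constant factor give exactly the terms of $D\s-b\s$ in $\CB$. The signs are the Koszul signs, since the orientations are those of the product by Lemma~\ref{frame}. So $D\Phi=\Phi D$.

{\em Step 4: the leading terms.} Compose $\Phi\iota'$ with the projection $\CC\to\ti C$ of Lemma~\ref{small}. This gives a chain map $\Xi$ over $\Lambda$. Passing to $\CC/\ker\chi$ records only the total weight of the $0$-chain on each circle. The circle $O_x\x\{y\}$ maps bijectively to $x\star y$. So, by Step 1 and Lemma~\ref{local}, the short strips give the displayed terms, and all other terms lower the action by at least $\hbar/2$ when $\eta$ is small.

The displayed terms form a bijection of bases, and there are finitely many generators in each degree. Hence $\Xi$ is an isomorphism on the quotients by $\ker\chi$, and therefore also on $\im\chi$. On $\ker\chi/\im\chi=\Z$ it is the identity, because of the constant strip at $\th$. Thus $\Xi$ is an isomorphism. \qed

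\subsection{Knot invariance}

We use the theorem of Birman and Hayashi \cite{bi, ha, zu} that any two bridge presentations of a knot are related by isotopies, elementary perturbations and their inverses. An elementary perturbation adds a cancelling pair of bridges at a puncture. It is the sum with the two-bridge presentation $\Si_2$ of the unknot.

\medskip
\noindent{\bf Proof of Theorems A and B:}
By Proposition~\ref{indep}, the homotopy type of $\ti C$ and the spectral sequence depend only on the presentation. An isotopy transports all the data.

The group of the unknot is abelian, so $\ti L^2_0\cap\ti L^2_1=\{\th\}$ and $\ti C_2=\Z\th$. By Theorem~\ref{tensor}, the complexes of $\Si_1$ and $\Si_1\#\Si_2$ are isomorphic. The critical values are the same, since areas add as in Lemma~\ref{area}. The induced isomorphism of the complexes $C$ is triangular with respect to the action, and its diagonal terms preserve the action because there are no circles to perturb. So it is an isomorphism of filtered complexes. This proves Theorem A. Theorem B now follows from Theorem~\ref{tensor}. \qed

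\section{Description of $d_1$ and $d_2$}

Write $C^i$ for the Floer complex of $K_i$, and $|x|$ for the degree of $x$. By Theorem~\ref{tensor}, the Floer complex of $K_1\#K_2$ is isomorphic to $(\ti C_1\ox\ti C_2)/\ker\chi$. From now on $x\star\th$, $\th\star y$, $(x\star y)_0$ and $(x\star y)_1$ denote the classes of $x\ox\th$, $\th\ox y$, $x\ox y$ and $\chi x\ox y$. Let $R_0=C^1\op C^2\op(C^1\ox C^2)$ be spanned by the first three kinds, and let $R_1=C^1\ox C^2$ be spanned by the fourth.

In the unrolled complex we filter by the index $p$ of the critical manifold, which is $|x|$, $|y|$ or $|x|+|y|$. A generator in $R_q$ has degree $p+q$.

\begin{thm}\label{diff}
The boundary map of $K_1\#K_2$ is $D_1+D_2$, where
\begin{align*}
D_1(x\star\th)&=\bd x\star\th,\qquad D_1(\th\star y)=\th\star\bd y,\\
D_1(x\star y)_0&=(\bd x\star y)_0+(-1)^{|x|}(x\star\bd y)_0\\
&\qquad+d_{K_1}(x)\,\th\star y+(-1)^{|x|}d_{K_2}(y)\,x\star\th,\\
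D_1(x\star y)_1&=-(\bd x\star y)_1-(-1)^{|x|}(x\star\bd y)_1,
\end{align*}
and $D_2:R_0\to R_1$ is the map displayed in Theorem C. The spectral sequence has $E^1_{*,q}=R_q$, $d_1=D_1$, $d_2=(D_2)_*$ and $E^3=E^\infty$. There is an exact sequence
\[\to H_{p-1}(C^1\ox C^2)\to\HF_p(K_1\#K_2)\to H_p(R_0)\stackrel{d_2}{\longrightarrow}H_{p-2}(C^1\ox C^2)\to .\]
\end{thm}
Proof: The kernel of $\chi$ is spanned by $\th\ox\th$, $\chi x\ox\th$, $\th\ox\chi y$, $\chi x\ox\chi y$ and $\chi x\ox y+(-1)^{|x|}x\ox\chi y$. So the class of $x\ox\chi y$ is $-(-1)^{|x|}(x\star y)_1$. The formulas follow by applying (\ref{scx}) and the Leibniz rule to the four kinds of generators. The map $D_1$ preserves $q$ and lowers $p$ by one. The map $D_2$ raises $q$ from $0$ to $1$ and lowers $p$ by two. Thus the complex is the mapping cone of $D_2$, and the remaining statements follow. \qed

\medskip
This proves Theorem C. We finish with a computation.

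\begin{cor}\label{twob}
If $K$ is a connected sum of two-bridge knots, then $\ti C(K)\ox\F_2$ is represented by a complex with zero differential, and
\[\dim\HF_*(K;\F_2)=\tfrac12(\det K-1).\]
\end{cor}
Proof: The determinant is multiplicative, and $\ti C$ has rank $2\operatorname{rank}C+1$. By Theorem B it suffices to treat a presentation with $n=2$.

Replacing the image $g$ of each meridian by $-jgj^{-1}$ defines a symplectic involution $\phi$ of $W$. It inverts the circle and preserves the Lagrangians. On the sphere of trace-zero elements it is the reflection in a great circle through $i$. We recall the pillowcase description \cite{lin, hhk}. Four trace-zero elements with product $1$ lie on a great circle, so $\phi$ induces the identity on $X$. Its fixed set is a torus which doubly covers $X$. The $\ti L_j$ meet this torus in linear circles, which cross in $\det K$ points. So $L_0\cap L_1$ has $(\det K-1)/2$ irreducible points, all transverse.

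Choose the charts so that $\phi(z,w)=(w,z)$, and choose $Z$ with $\phi_*Z=-Z$. Then $\phi$ acts holomorphically on $\CN$ for every $J$. Suppose $\phi$ fixes the class of a strip $u$ modulo $\R\x S^1$. Then $\phi u=gu$ for some $g\in S^1$, and $g^{1/2}u$ lies in the fixed torus. It lifts to the plane, with boundary on two nonparallel lines, so it has area zero. Hence $\phi$ acts freely on every $\CM^j/S^1$. Therefore $\bd$, $d_K$ and $\delta_K$ are even.

Choose base points fixed by $\phi$. Then $h(\phi u)=h(u)^{-1}$, and we may take $\ell(\phi u)=-\ell(u)$. In Definition~\ref{vmap}, two components exchanged by $\phi$ contribute equal winding numbers up to sign. A component preserved by $\phi$ is a circle on which $\phi$ preserves the orientation, so its winding number is zero. Thus $v$ is even. \qed

\medskip
\noindent{\bf Remarks}: (i) The terms of $d_1$ involving $\bd$ and $d_{K_j}$ are those in Theorem C of \cite{l2}. That formula also places the terms with $\delta_{K_j}$ in $d_1$, with $\delta_K$ in degree $-1$. By Lemma~\ref{trans}, the stabilizer of $\th$ forces a strip leaving $\th$ to have index at least two. So these terms belong to $d_2$.

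(ii) By Corollary~\ref{twob}, the figure eight knot has $\dim\HF_*(K;\F_2)=2$. The vanishing stated for this knot in \cite{l3} therefore does not hold for the theory constructed here.

(iii) It is natural to expect that $\ti C(K)$ is homotopy equivalent to the $\mathcal S$-complex of \cite{ds}, up to orientation conventions. This would be the Atiyah--Floer conjecture for knots, and we do not prove it. By Theorem B and the connected sum theorem of \cite{ds}, it now suffices to prove it for prime knots.

\end{document}
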